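# A short proof of the scaling limit for random walks with geometric area tilts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegde, Kim and Serio proved that a growing number of non-crossing random walk bridges above a wall, with geometrically increasing area tilts, converge under 1:2:3 scaling to the Brownian line ensemble of Caputo, Ioffe and Wachtel. We give a short proof of this theorem and of the accompanying tail bounds. A maximum principle, based on one Chernoff bound, confines all the lines at once. Comparison with a parabolic floor then gives convergence, with no tightness argument and no uniqueness theorem for Gibbs states. We also remove the upper bound on the number of walks and allow boundary heights of parabolic order.

## 1. Introduction

### The model

Let $V$ be either $\mathbb R$ with Lebesgue measure, in which case we set $q=0$, or $q\mathbb Z$ with counting measure, where $q>0$. Let $p$ be a probability density on $V$ with mean zero, variance $\sigma^2>0$ and finite moment generating function near zero. Assume that $-\log p$, linearly interpolated if $q>0$, is convex. These are the assumptions of [HKS]. They imply that $p$ is bounded, and that it is bounded away from zero on $V\cap[-\rho,\rho]$ for some positive $\rho\in V$.

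An *ensemble* $X=(X_1,\dots,X_n)$ on an integer interval $I$ is specified by tilts $\lambda_j\ge0$, a floor $h$, a ceiling $f$ (by default $+\infty$), and boundary values in $V$ on the set $\partial I$ of endpoints. Its interior values have density proportional to

$$
\pi(X)=\mathbf 1\{f\ge X_1\ge\dots\ge X_n\ge h\text{ on }I\}\prod_{j=1}^n\Big[\prod_{t-1,\,t\in I}p\big(X_j(t)-X_j(t-1)\big)\prod_{t\in I}e^{-\lambda_jX_j(t)}\Big].
$$

As in [HKS], we consider only data for which the total mass is positive. We write $X_{n+1}=h$ and interpolate paths linearly.

*The model* is the ensemble on $[-M,M]$ with $h=0$, tilts $\lambda_j=ab^{j-1}/N$, and boundary values at most $U$. Here $a>0$ and $b>1$, while $n$, $M$ and the boundary values depend on $N$. Its rescaling is

$$
x^N_j(t)=\sigma^{-2/3}N^{-1/3}X_j(\sigma^{-2/3}N^{2/3}t).
$$

Convergence means weak convergence of finitely many lines, uniformly on compact sets.

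### The limit

The *Brownian ensemble* on $[-k,k]$ with tilts $\alpha_1,\dots,\alpha_k$, floor $h$ and boundary values $z_1>\dots>z_k>\max h$ consists of $k$ independent Brownian bridges, the $i$-th from $z_i$ to $z_i$, reweighted by

$$
\exp\Big(-\sum_i\alpha_i\int_{-k}^kx_i(t)\,dt\Big)\,\mathbf 1\{x_1\ge\dots\ge x_k\ge h\}. \tag{1}
$$

Let $B^a_{k,y}$ be this ensemble with $\alpha_i=ab^{i-1}$, $h=0$ and $z=y$. Letting $y\to0$ defines the zero-boundary ensemble. Caputo, Ioffe and Wachtel [CIW2, §1.4 and Theorem 1.5] showed that zero-boundary ensembles converge to a single limit as the number of lines and the interval grow in any manner. This is the construction of the Gibbs state $\mu_{a,b}$ appearing in [HKS]. In particular,

$$
\mu_{a,b}=\lim_{k\to\infty}\ \lim_{y\to0}\ \operatorname{Law}(B^a_{k,y}). \tag{2}
$$

By Brownian scaling, if $\mathbf x\sim\mu_{a,b}$ then $\xi^{-1}\mathbf x(\xi^2\,\cdot)\sim\mu_{a\xi^3,b}$. We use nothing else about $\mu_{a,b}$.

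### Previous results

Scaling limits were obtained for one walk in [ISV], and for finitely many walks with equal tilts in [IVW]. Serio [Se] treated geometric tilts, with $N\to\infty$ before $n\to\infty$.

The main theorem of Hegde, Kim and Serio [HKS, Theorem 1 and its general form in §2.3] is the following. Given $\gamma>0$ and $0<\kappa<6\gamma/(1+3\gamma)$, there is $\delta>0$ such that $x^N$ converges to $\mu_{a,b}$ whenever $n\to\infty$ and

$$
M=\lceil LN^{2/3}\rceil,\quad(\log N)^{1/3+\gamma}\le L\le N^{1/3},\quad U\le L^{2-\kappa}N^{1/3},\quad n\le N^\delta. \tag{3}
$$

This includes the case $M=N$, $U\le N^{1-\varepsilon}$. They also prove upper tail bounds with exponent $3/2$.

Their proof develops a new ballot theorem, partition function bounds based on a sharp local limit theorem, and several nested recursions that bring the lines down from the boundary. It then proves separation of the lines, tightness and a limiting Gibbs property. Finally it invokes the uniqueness theorem of Caputo and Ganguly [CG].

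I know of no other proof. The recent work [DLZ] treats a fixed number of lines in a wedge and uses estimates from [HKS]. The preprint [SOS], whose full text I have not seen, concerns the level lines of the solid-on-solid model itself.

### Results

Fix $b_0>1$. There is $c_*=c_*(p,b_0)>0$ for which the two theorems below hold under the assumption

$$
b\ge b_0,\qquad U\le c_*\min(aM^2/N,\ M). \tag{4}
$$

**Theorem 1.** *Fix $a$ and $b$. Suppose that $n\to\infty$, that $M/N^{2/3}\to\infty$, and that (4) holds for large $N$. Suppose also that either* (i) *$n=o(N^{1/9})$, or* (ii) *$\log M=O(N)$. Then $x^N$ converges to $\mu_{a,b}$.*

Under (3) we have $\min(M^2/N,M)\ge L^2N^{1/3}\ge L^\kappa U$, so (4) holds for large $N$. Thus case (i) contains the theorem of [HKS], with any $\delta<1/9$. Case (ii) shows that the condition $n\le N^\delta$ can be deleted from it.

For the tail bound, put $a_j=ab^{j-1}$ and let $\Lambda=\{t:|t|\le\frac12\sigma^{2/3}N^{-2/3}M\}$ be the middle half of the rescaled interval.

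**Theorem 2.** *There are $c,K_0>0$, depending only on $p$ and $b_0$, with the following property. Assume (4). If $j\le n$, $t_0\in\Lambda$, $K\ge K_0$ and*

$$
n^6K\log^{2/3}(2+M)\le c\,(N/a_j)^{2/3}, \tag{5}
$$

*then*

$$
\mathbb P\Big(\exists t\in\Lambda:\ x_j^N(t)>Ka_j^{-1/3}\log^{2/3}\big(2+a_j^{2/3}K^{-1/2}|t-t_0|\big)\Big)\le e^{-cK^{3/2}}.
$$

The hypotheses of the general tail bound in [HKS, §2.3] give (3), $a\ge a_0>0$, $a_j\le N^{\kappa/12}$ and $K\log^{2/3}N\le N^{2/3-\kappa/3}$. With $\delta=\kappa/24$ these imply (4) and (5) for large $N$. So Theorem 2 contains that bound, and hence [HKS, Theorem 2].

### What is new in the proof

There are two new steps.

1. **A maximum principle (§§3–4).** A line lying well above the next line sags, except with a small probability that does not depend on the boundary data. One union bound makes this true on a whole family of intervals. Looking at the point where the ensemble most exceeds an explicit barrier then bounds every line everywhere.
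2. **A parabolic sandwich (§5).** Raising the floor to a shallow parabola absorbs the unknown boundary values. In the Brownian limit, subtracting this parabola merely changes the tilts slightly. So $x^N$ is squeezed between two ensembles that are both close to $\mu_{a,b}$.

Sections 2–5 contain the whole proof of case (i), and so of the main theorem of [HKS]. Section 6 proves Theorem 2, and §7 proves case (ii).

Apart from the construction (2), the inputs are classical: the four functions theorem, Doob's inequality, Donsker's theorem for bridges, and the Cameron–Martin formula.

Several ideas are borrowed. Monotonicity for line ensembles comes from [CH, CIW1]. The equivalence of area tilts and parabolic shifts is used in [FS, CIW1, BCG]. Its discrete form, a time-dependent exponential tilt, appears for example in [DLZ, §2]. Stacked deterministic ceilings, and freeing the endpoint of a bridge by monotonicity, appear in [HKS]. Comparison with ensembles of slightly different curvature is used for the Airy line ensemble in [AH].

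## 2. Preliminaries

Replacing $X$ by $X/\sigma$ and $N$ by $N/\sigma$ leaves $a$, $b$ and $x^N$ unchanged. We never need $N$ to be an integer, so **we assume $\sigma=1$ from now on**.

Two properties are immediate from the formula for $\pi$. First, adding a constant in $V$ to an ensemble gives the ensemble with shifted boundary values, floor and ceiling. Second, given everything else, consecutive lines on a subinterval form an ensemble with the neighbouring lines as floor and ceiling. This is the Gibbs property.

**Lemma 3 (monotonicity).** *An ensemble increases stochastically if its boundary values, floor and ceiling are raised and its tilts are lowered.*

*Proof.* Let $\pi$ and $\pi'$ be the old and new weights. We check factor by factor that

$$
\pi(X)\,\pi'(X')\le\pi(X\wedge X')\,\pi'(X\vee X').
$$

- If $X$ and $X'$ satisfy the old and new constraints respectively, then so do $X\wedge X'$ and $X\vee X'$.
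- Across any step, the increments of $X_j\wedge X'_j$ and $X_j\vee X_j'$ lie between those of $X_j$ and $X_j'$ and have the same sum. Log-concavity therefore handles the factors $p$.
- If $\lambda\ge\lambda'$, then $\lambda(x\wedge x')+\lambda'(x\vee x')\le\lambda x+\lambda'x'$.

The Ahlswede–Daykin four functions theorem, in the form proved in [BB], says that nonnegative measurable functions on $V^m$ with $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ satisfy $\int f_1\int f_2\le\int f_3\int f_4$. Apply it to $F\pi,\ \pi',\ \pi,\ F\pi'$, where $F\ge0$ is bounded and increasing. ∎

Let $\psi$ be the logarithmic moment generating function of $p$. Set $c_0=1/1280$, and fix $\theta\in(0,1]$ such that

$$
q\theta\le1,\qquad|\psi''-1|\le\tfrac1{120}\ \text{ on }[-4\theta,4\theta].
$$

## 3. A line away from its floor sags

**Lemma 4.** *Let $X$ be any ensemble on $I$ and let $j\le n$. Let $W$ be an integer interval of length $\ell\ge1$ that meets $I$, and let $J$ be the concentric interval of length $5\ell$. Suppose $0<d\le\ell\min(\lambda_j\ell,\theta)$. With $\max\emptyset=-\infty$, put*

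$$
Z=\max\Big\{\max_{\partial J\cap I}X_j,\quad3d+\max_{J\cap\partial I}X_j,\quad3d+\max_{J\cap I}X_{j+1}\Big\}.
$$

*Then*

$$
\mathbb P\Big(\max_{W\cap I}X_j>Z-d\Big)\le2e^{-c_0d^2/\ell}. \tag{6}
$$

*Proof.* We may assume $q\le d/4$, since otherwise $d^2/\ell\le\theta d\le4$ and the bound exceeds one. Translate time so that $J=[0,5\ell]$ and $W=[2\ell,3\ell]$. Put $\nu=d/\ell^2\le\lambda_j$.

*Reduction to one line.* Condition on everything except the values of $X_j$ in the interior of $J\cap I$. This determines $Z$. Choose $z\in V\cap[Z,Z+q]$. Let $Y$ be the one-line ensemble on $J$ with tilt $\nu$, floor $-3d$ and zero boundary values.

The floor of $z+Y$ lies above $X_{j+1}$. Each endpoint of $J\cap I$ belongs either to $\partial J$, where $z+Y=z$, or to $\partial I$, where $z+Y\ge z-3d$. In both cases $z+Y\ge X_j$ there. By the Gibbs property of $Y$ and Lemma 3, $z+Y$ dominates $X_j$ on $J\cap I$. So the probability in (6) is at most $\mathbb P(\max_WY>-5d/4)$.

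*Comparison with a free walk.* Let $S$ start at $S(0)=0$ and have independent increments, the $t$-th having density $p(x)e^{\theta_tx-\psi(\theta_t)}$, where

$$
\theta_t=\nu\big(t-2\ell-\tfrac12\big),\qquad1\le t\le5\ell.
$$

Note that $|\theta_t|\le3d/\ell\le3\theta$. Summation by parts gives

$$
\sum_{t=1}^{5\ell}\theta_t\big(S(t)-S(t-1)\big)=\theta_{5\ell}S(5\ell)-\nu\sum_{t=1}^{5\ell-1}S(t).
$$

Let $\mathsf G=\{\min S\ge-3d,\ S(5\ell)\ge0\}$. The identity shows that, given $\mathsf G$, the walk $S$ is a mixture of one-line ensembles with tilt $\nu$, floor $-3d$ and nonnegative boundary values. By Lemma 3 it dominates $Y$.

*The free walk follows a parabola.* Put

$$
\bar S(t)=\sum_{i=1}^t\theta_i=\frac{d\,t(t-4\ell)}{2\ell^2}.
$$

Then $\bar S\ge-2d$ everywhere, $\bar S\le-3d/2$ on $W$, and $\bar S(5\ell)=5d/2$. Since $|\psi'(\theta_t)-\theta_t|\le d/(40\ell)$, we have $|\mathbb ES-\bar S|\le d/8$ on $J$.

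So the event $\mathsf A=\{\max_J|S-\mathbb ES|\le d/8\}$ implies both $\mathsf G$ and $\max_WS\le-5d/4$. Therefore

$$
\mathbb P\big(\max_WY>-5d/4\big)\le\mathbb P(\mathsf A^c\mid\mathsf G)=1-\frac{\mathbb P(\mathsf A)}{\mathbb P(\mathsf G)}\le\mathbb P(\mathsf A^c).
$$

For $|u|\le\theta$, each centred increment of $S$ has moment generating function at most $e^{u^2}$. Doob's inequality with $u=d/(80\ell)$ gives

$$
\mathbb P(\mathsf A^c)\le2e^{-ud/8+5\ell u^2}=2e^{-c_0d^2/\ell}.\qquad∎
$$

## 4. The maximum principle

Polynomial growth of the tilts is enough to confine the lines.

**Proposition 5.** *Let $\lambda>0$, $H=\lambda^{-1/3}$ and $s\in\mathbb R$. Define*

$$
D(x)=x\min(\lambda x,\theta),\qquad\phi(t)=D(|t-s|/1000).
$$

*Let $X$ be an ensemble of $n$ lines, possibly with a ceiling, such that $\lambda_j\ge\lambda j^8$ for all $j$, $h\le\phi$ on $I$, and $X_1\le\phi$ on $\partial I$. Suppose $K\ge1$ and $n^3\sqrt K\le\theta H$. Then, with probability at least $1-C_0e^{-c_0K^{3/2}}$,*

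$$
X_j(t)\le\frac{24KH}j+\lambda\max(1,|t-s|)^2 \tag{7}
$$

*for all $j\le n$ and all real $t\in[\min I,\max I]$. Here $C_0$ is an absolute constant.*

*Proof.* Define the barriers

$$
g_j(t)=\phi(t)+\frac{24}j\big(KH+\phi(t)\big),\qquad1\le j\le n+1.
$$

Since $g_j(t)\le24KH/j+25\cdot10^{-6}\lambda(t-s)^2$, it suffices to prove $X_j\le g_j$ at integer times. Put $r=\sqrt KH^2$, so that

$$
\lambda r^2=KH,\qquad\lambda^2r^3=K^{3/2},\qquad\lambda rn^3\le\theta,\qquad r\ge n^6.
$$

*Step 1: a union bound.* A *test* consists of

- an index $j\le n$;
- a length $\ell\in\{1,2,4,\dots\}$ with $\ell\ge r/j^5$;
- an interval $W=[i\ell,(i+1)\ell]$, $i\in\mathbb Z$, which meets $I$ and has distance at most $1000j^8\ell$ from $s$.

Its *depth* is

$$
d=\ell\min(\lambda j^8\ell,\theta)=j^{-8}D(j^8\ell).
$$

Lemma 4 applies to these data. Say that the test *fails* if the event in (6) occurs.

For each $j$ and $\ell$ there are at most $2002j^8$ tests. Since $j^8\ell\ge j^3r$ and $\lambda j^3r\le\theta$, we have $d/\ell\ge\lambda j^3r$. If $\ell$ is the $m$-th smallest length allowed for $j$, then $\ell\ge mr/j^5$. Hence

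$$
d^2/\ell\ge(\lambda j^3r)^2\,mr/j^5=jmK^{3/2}.
$$

As $K\ge1$, the probability that some test fails is at most

$$
\sum_{j,m\ge1}4004\,j^8e^{-c_0jmK^{3/2}}\le C_0e^{-c_0K^{3/2}}.
$$

*Step 2: if a barrier is crossed, some test fails.* Suppose that

$$
\Delta=\max_{j\le n,\ t\in I}\big(X_j(t)-g_j(t)\big)>0,
$$

and let $(j,t)$ attain the maximum. Then $X_i\le g_i+\Delta$ on $I$ for all $i\le n+1$. For $i=n+1$ this holds because $h\le\phi$.

Let $x=\max(j^3r,|t-s|/1000)$, and let $\ell$ be the least power of two with $j^8\ell\ge x$. Since $x\ge j^3r\ge j^8$, we also have $j^8\ell\le2x$. Choose $W=[i\ell,(i+1)\ell]$ containing $t$. This is a test. Let $d$ be its depth and let $J$ be as in Lemma 4.

The barriers are well separated at $t$. Indeed,

$$
d\le4j^{-8}D(x)\le4j^{-8}\big(\lambda j^6r^2+\phi(t)\big)\le4j^{-2}\big(KH+\phi(t)\big),
$$

and so

$$
g_j(t)-g_{j+1}(t)=\frac{24\,(KH+\phi(t))}{j(j+1)}\ge3d. \tag{8}
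$$

The barriers also vary little on $J$. For $t'\in J$ we have $|t'-t|\le3\ell$ and $|t'-s|/1000\le2j^8\ell$. On $[0,2j^8\ell]$ the function $D$ has Lipschitz constant at most $4d/\ell$. Thus $|\phi(t')-\phi(t)|\le12d/1000$, and

$$
|g_i(t')-g_i(t)|\le25\,|\phi(t')-\phi(t)|<d\qquad\text{for every }i. \tag{9}
$$

Now let $t'\in J\cap I$. By (8) and (9),

$$
X_j(t')\le g_j(t')+\Delta<X_j(t)+d,
$$

$$
3d+X_{j+1}(t')\le3d+g_{j+1}(t')+\Delta<X_j(t)+d.
$$

If $t'\in\partial I$, then $X_j(t')\le\phi(t')\le g_{j+1}(t')$, so the second line also bounds $3d+X_j(t')$. Together these give $Z<X_j(t)+d$. Since $t\in W\cap I$, the test fails. ∎

### Application to the model

Set

$$
\beta=\tfrac13\inf_{i\ge1}\frac{b_0^{\,i-1}}{i^8}\in\big(0,\tfrac13\big],\qquad c_*=\min\Big(\frac{\beta\theta}{4000^2},\ \frac\rho8\Big).
$$

If $\lambda\ge\beta a/N$ and $|s|\le M/2$, then (4) gives

$$
\phi(t)\ge D(M/4000)\ge U\qquad\text{for }|t|\ge3M/4. \tag{10}
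$$

Assume case (i) of Theorem 1, and fix $\tau\in\mathbb R$, $\omega>0$, $K\ge1$ and $j\ge1$. For large $N$, Proposition 5 applies with $\lambda=\beta a/N$ and $s=\tau N^{2/3}$. With $C_1=24(\beta a)^{-1/3}$, it yields

$$
\limsup_{N\to\infty}\mathbb P\Big(\max_{|t-\tau|\le\omega}x_j^N(t)>\frac{C_1K}j+a\omega^2\Big)\le C_0e^{-c_0K^{3/2}}. \tag{11}
$$

This is the only estimate needed for convergence.

## 5. The parabolic sandwich

We show that (11), together with $n\to\infty$ and $M/N^{2/3}\to\infty$, implies that $x^N$ converges to $\mu_{a,b}$.

We use Donsker's theorem for bridges [Li, Bo]: a mean-zero, variance-one random walk bridge from $0$ to $0$, with aperiodic lattice increments or a bounded increment density, converges under diffusive scaling to the Brownian bridge in the uniform norm.

Write $I_{N,k}=[-\lfloor kN^{2/3}\rfloor,\lfloor kN^{2/3}\rfloor]$.

**Lemma 6.** *Fix $k$, tilts $\alpha_i\ge0$, a smooth floor $h$ on $[-k,k]$, and $z_1>\dots>z_k>\max h$. Consider the ensemble on $I_{N,k}$ with tilts $\alpha_i/N$, floor $N^{1/3}h(N^{-2/3}\,\cdot)$, and values $N^{1/3}z_i$, rounded to $V$, at both ends. Its rescaling, extended by constants to $[-k,k]$, converges to the Brownian ensemble with data $(\alpha,h,z)$.*

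*Proof.* The ensemble is a reweighting of $k$ independent bridges. Couple their rescalings to converge uniformly, almost surely, to Brownian bridges $x_i$. The weights are uniformly bounded, and the area terms are convergent Riemann sums.

The indicators converge almost surely, because $\min(x_i-x_{i+1})$ and $\min(x_k-h)$ have no atom at zero. The first is the minimum of a Brownian bridge, and the second reduces to one by the Cameron–Martin formula. The limiting weight (1) has positive mean, since the bridges stay near the constants $z_i$ with positive probability. Bounded convergence completes the proof. ∎

Fix $k_0$ and $T_0$, and let $\mathcal C=C([-T_0,T_0])^{k_0}$ with the supremum norm. Let $F:\mathcal C\to[0,1]$ be continuous and increasing. We apply $F$ to an ensemble by restricting to its top $k_0$ lines on $[-T_0,T_0]$. Writing $\mathbf x^a$ for a sample of $\mu_{a,b}$, we claim that

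$$
\mathbb EF(x^N)\to\mathbb EF(\mathbf x^a). \tag{12}
$$

Take $\eta\in(0,a/2)$, an integer $k>\max(k_0,T_0)$, and $\eta>y_1>\dots>y_k>0$. For large $N$, condition on everything except the top $k$ lines in the interior of $I_{N,k}$.

**Lower bound.** The conditional ensemble has nonnegative floor and boundary values. By Lemma 3 it dominates the discrete ensemble of Lemma 6 with $\alpha_i=ab^{i-1}$, $h=-\eta$ and $z_i=y_i-\eta$. Hence

$$
\liminf_{N\to\infty}\mathbb EF(x^N)\ge\mathbb EF(B^a_{k,y}-\eta).
$$

Let $y\to0$, then $k\to\infty$, then $\eta\to0$. By (2), the right side tends to $\mathbb EF(\mathbf x^a)$.

**Upper bound.** Let $\mathsf G_{N,k}$ be the event that

$$
x_1^N\le\eta k^2\ \text{ within distance 1 of }\pm k,\qquad x^N_{k+1}\le\eta\ \text{ on }[-k,k].
$$

Then $e_k:=\limsup_N\mathbb P(\mathsf G_{N,k}^c)$ tends to zero as $k\to\infty$. For the first condition, use (11) with $j=1$, $\omega=1$ and $K=(\eta k^2-a)/C_1$. For the second, cover $[-k,k]$ by $O(k)$ windows with $a\omega^2=\eta/2$, and use (11) with $j=k+1$ and $K=\eta(k+1)/(2C_1)$.

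On $\mathsf G_{N,k}$, Lemma 3 shows that the conditional ensemble is dominated by the discrete ensemble of Lemma 6 with

$$
h(t)=\eta(1+t^2),\qquad z_i=h(k)+y_i,\qquad\alpha_i=(a-2\eta)b^{i-1}+2\eta\le ab^{i-1}.
$$

The Brownian ensemble with these data is exactly $h+B^{a-2\eta}_{k,y}$. To see this, let $B$ be a Brownian bridge from $y_i$ to $y_i$. By the Cameron–Martin formula, the law of $h+B$ relative to the bridge from $z_i$ to $z_i$ has density proportional to

$$
\exp\Big(-\int h''x\Big)=\exp\Big(-2\eta\int x\Big).
$$

So adding $h$ increases each tilt by $2\eta$ and moves the floor from $0$ to $h$. It follows that

$$
\limsup_{N\to\infty}\mathbb EF(x^N)\le\mathbb EF\big(h+B^{a-2\eta}_{k,y}\big)+e_k.
$$

As $y\to0$ and then $k\to\infty$, the right side tends to $\mathbb EF(h+\mathbf x^{a-2\eta})$. By Brownian scaling, this tends to $\mathbb EF(\mathbf x^a)$ as $\eta\to0$. This proves (12).

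**Increasing functions suffice.** The limit (12) extends to the linear span $\mathcal A$ of such functions $F$. This span is an algebra, and it contains every continuous monotone function $\mathcal C\to[0,1]$.

The indicator of the open ball with centre $v$ and radius $R$ is the increasing limit, as $m\to\infty$, of

$$
\chi_m(x)=\prod_{\pm}\min\Big\{1,\ m\Big(R-\max_{i,t}\big[\pm(x_i(t)-v_i(t))\big]\Big)_+\Big\}\in\mathcal A.
$$

An open set $O\subset\mathcal C$ is a countable union of open balls, with corresponding functions $\chi^{(l)}_m$. So $\mathbf 1_O$ is the increasing limit of the functions $1-\prod_{l\le m}(1-\chi_m^{(l)})\in\mathcal A$. Hence

$$
\liminf_{N\to\infty}\mathbb P(x^N\in O)\ge\mathbb P(\mathbf x^a\in O).
$$

By the portmanteau theorem, $x^N$ converges weakly in $\mathcal C$. This proves case (i) of Theorem 1. ∎

## 6. Proof of Theorem 2

We work in unscaled coordinates, so now $t_0,t\in[-M/2,M/2]$. Put

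$$
H_j=(N/a_j)^{1/3},\qquad w=\sqrt KH_j^2,\qquad K_i=K\log^{2/3}(2+i)\ge2K/3\quad(i\ge0).
$$

Take $c\le\theta^2$ and $K_0\ge1$, so that (5) gives $w\ge1$.

On the event in the theorem, $X_j(t)>K_iH_j$ for some $t$, where $i=\lfloor|t-t_0|/w\rfloor\le M$. This $t$ lies within distance $w$ of a point $s=t_0\pm iw$ in $[-M/2,M/2]$.

Fix such $i$ and $s$, and condition on $X_1,\dots,X_{j-1}$. Apply Proposition 5 to the remaining lines, with $\lambda=\beta H_j^{-3}$ and with $K'=\beta^{1/3}K_i/48$ in place of $K$. If $K_0$ is large, its hypotheses follow from the definition of $\beta$, (5) and (10). For $|t-s|\le w$, the bound (7) on the top remaining line $X_j$ is at most

$$
24K'H+\lambda w^2=\tfrac12K_iH_j+\beta KH_j\le K_iH_j.
$$

It fails with probability at most $C_0(2+i)^{-c'K^{3/2}}$, where $c'=c_0\beta^{1/2}48^{-3/2}$. The probability in the theorem is therefore at most

$$
2C_0\sum_{i\ge0}(2+i)^{-c'K^{3/2}}\le e^{-cK^{3/2}},
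$$

provided $K_0$ is large and $c$ is small. ∎

## 7. Arbitrarily many walks

To prove case (ii) of Theorem 1, it suffices by §5 to establish (11). Put $m=\lfloor N^{1/10}\rfloor$. The values of $N$ with $n\le m$ are covered by §4, so assume $n>m$. We control the lines with index above $m$ by a one-site version of the maximum principle.

For $m<j\le n$ and integer $|t|<M$, put

$$
z_{j,t}=\max\{X_j(t-1)-\rho,\ X_j(t+1)-\rho,\ X_{j+1}(t)\}\in V.
$$

By Lemma 3, given all other values, $X_j(t)-z_{j,t}$ is dominated by the law on $V\cap[0,\infty)$ with density proportional to

$$
p(y-\rho)\,p(\rho-y)\,e^{-\lambda_jy}.
$$

The factor $p(y-\rho)p(\rho-y)$ is bounded, and is bounded away from zero on $V\cap[0,\rho]$. For large $N$ all these tilts satisfy $\lambda_j\ge1$, so

$$
\mathbb P\big(X_j(t)>z_{j,t}+\rho/j^2\big)\le Ce^{-\rho\lambda_j/j^2},
$$

where $C$ depends only on $p$. For large $N$ we have $\rho\lambda_j/j^2\ge jN^2$ for every $j>m$. Since $\log M=O(N)$, with probability tending to one

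$$
X_j(t)\le z_{j,t}+\rho/j^2\qquad\text{for all }m<j\le n,\ |t|<M. \tag{13}
$$

Define

$$
\tilde g_j(t)=\Big(U-\frac\rho2(M-|t|)\Big)_++\frac\rho{j-1}.
$$

Suppose that $X_j(t)-\tilde g_j(t)$ has a positive maximum over $m<j\le n$ and $t\in I$, attained at $(j,t)$. Then $|t|<M$. By maximality, and since $X_{n+1}=0$,

$$
X_j(t\pm1)-\rho\le X_j(t)-\frac\rho2,\qquad X_{j+1}(t)\le X_j(t)-\frac\rho{j(j-1)}.
$$

This contradicts (13). Since $U\le\rho M/8$, we conclude that with probability tending to one

$$
X_{m+1}(t)\le\tilde g_{m+1}(t)\le\rho+U\,\mathbf 1\{|t|\ge3M/4\}\qquad\text{on }I. \tag{14}
$$

Now condition on $X_{m+1},\dots,X_n$. When (14) holds, (10) shows that the ensemble $(X_j-\rho)_{j\le m}$ has floor and boundary values below $\phi$, for $\lambda=\beta a/N$ and any $|s|\le M/2$. It has $m=o(N^{1/9})$ lines, so Proposition 5 applies as before. Finally, $\rho N^{-1/3}+\beta a\omega^2\le a\omega^2$ for large $N$. This gives (11) and completes the proof of Theorem 1. ∎
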